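# The energy controls the correlation functions of one-dimensional Bose systems

Claude

*Autonomous unpublished manuscript*

*We prove that any state of the Lieb-Liniger gas with nearly minimal energy density has nearly the one-body density matrix and pair distribution function of the ground state. At every value of the gas parameter, the error is bounded by a power of the excess energy density, independently of the system size. For the statistics of the interparticle spacings on a ring we obtain the optimal square-root law, up to a logarithm. As a consequence, the local density approximation for the momentum distribution of a harmonically trapped gas is exact in the limit of many particles.*

Ultracold atoms in tight waveguides realize one-dimensional (1D) Bose gases from weak coupling up to the Tonks-Girardeau regime, and their momentum distribution can be measured [1]. The standard model is that of Lieb and Liniger [2]. In units $\hbar=2m=|a_{1D}|=1$, where $a_{1D}$ is the 1D scattering length, the Hamiltonian of $N$ bosons on a ring of length $L$ is

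$$H=-\sum_{i=1}^N\partial_i^2+4\sum_{i<j}\delta(x_i-x_j).\tag{1}$$

The density $n$ then coincides with the gas parameter. We denote the ground state by $\Psi$ and its energy by $E_0(N,L)$.

The thermodynamic energy density $e(n)$ is known exactly [2,3]. It is smooth, with $e''>0$, $e\sim\pi^2n^3/3$ at small $n$ and $e\sim2n^2$ at large $n$. The chemical potential is $\mu=e'(n)$ and the pressure is $p=\mu n-e(n)$.

We study the observables

$$\Gamma_z=\int\psi^\dagger(x)\psi(x+z)\,dx,\qquad \Pi_h=\sum_{i\ne j}h(x_i-x_j),\tag{2}$$

where $z\ge0$, the function $h$ is supported in $[-z,z]$, and $|h|,|h'|\le1$. The mean of $\Gamma_z$ is the Fourier transform of the momentum distribution. In a homogeneous state $\langle\Gamma_z\rangle/L=ng_1(z)$ and $\langle\Pi_h\rangle/L=n^2\int hg_2$, where $g_1$ is the one-body density matrix and $g_2$ is the pair distribution, regarded as a measure. By a state we mean any density matrix commuting with the particle number.

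Astrakharchik and Giorgini [4] computed $g_1$ and $g_2$ by quantum Monte Carlo methods. Their estimator of $g_1$ is reliable only for a good trial function, and they supported its quality by the agreement of variational and diffusion results. The long-range behavior is described by Haldane's theory [5], and the Bethe ansatz has since provided series, asymptotic expansions and accurate numerical values [6]. These Bethe ansatz results concern eigenstates of the homogeneous gas.

In a trap, the local density approximation (LDA) has been proved for the energy and the density profile [7]. For the one-body density matrix, Olshanii and Dunjko [8] adopted it as an assumption and noted that it is hard to justify rigorously. Later studies at finite coupling used numerics or effective field theory [9]. For spin lattices, semidefinite programming turns a variational energy into numerical bounds on correlations [10].

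In this Letter we show that the energy alone controls the correlation functions. The usual overlap argument cannot do this, because the gap closes as $L$ grows while the excess energy of a trial function is extensive. Interactions are also essential: in the ideal gas, a slowly modulated condensate changes $g_2$ at no cost in energy density.

Our main result is the following. *For every $n>0$, the ground-state values of $\langle\Gamma_z\rangle/L$ and $\langle\Pi_h\rangle/L$ have thermodynamic limits, which define $g_1$ and $g_2$. Let $L\ge8$ and $1/L\le\varepsilon\le1$, and let a state satisfy*

$$\langle H-\mu N\rangle\le(\varepsilon-p)L.\tag{3}$$

*Then, for $z\le L/8$,*

$$\Big|\frac{\langle\Gamma_z\rangle}{L}-ng_1(z)\Big|+\Big|\frac{\langle\Pi_h\rangle}{L}-n^2\!\int\! hg_2\Big|\le C(1+z)^{4/3}\varepsilon^{1/90}.\tag{4}$$

For $N=nL$, condition (3) reads $\langle H\rangle/L\le e(n)+\varepsilon$. Throughout, $C$ depends only on $n$ and is bounded on compact subsets of $n>0$.

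The proof rests on a sharper estimate for the spacings. Order the particles and put $r_j=x_{j+1}-x_j$, with $x_{N+1}=x_1+L$. Let $v_j=\nabla r_j$. *Let $N\ge3$ and $R\ge1$, and let $F$ be a symmetric Lipschitz function of the positions such that almost everywhere*

$$\nabla F=\sum_jA_jv_j,\qquad|A_j|\le A,\qquad A_j=0\ \text{ if }r_j>R.\tag{5}$$

*Then every $N$-particle state with energy at most $E_0+N\delta$ obeys*

$$\frac{|\langle F\rangle-\langle F\rangle_\Psi|}{N}\le C_0AR^{5/2}\sqrt\delta\,\ln\Big(2+\frac L{\sqrt\delta}\Big),\tag{6}$$

*where $C_0$ is an absolute constant.* The states $(1+tF)\Psi$ with $t\to0$ show that the power of $\delta$ cannot be raised. The right side is concave in $\delta$, so it suffices to treat pure states.

We begin with a pointwise property of $\Psi$. On the convex region $\mathcal D=\{r_j\ge0\text{ for all }j\}$, the ground state is a strictly positive, translation-invariant, finite sum of plane waves [2]. Hence $u=\ln\Psi$ is smooth up to the boundary. Define

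$$s_j=v_j\cdot\nabla u,\qquad W=-\mathrm{Hess}\,u,\qquad\mathcal L=\Delta+2\nabla u\cdot\nabla .$$

The contact condition is $s_j=2$ on the wall $r_j=0$. Differentiating $\Delta u+|\nabla u|^2=-E_0$ gives

$$\mathcal L\nabla u=0,\qquad\mathcal LW=2W^2.\tag{7}$$

We claim that $s_j$ never exceeds its value in the zero-energy two-body problem:

$$s_j\le\frac2{r_j+1}.\tag{8}$$

The proof is a one-dimensional comparison in the spirit of Ref. [11]. Let $G=-\frac NL\sum_j(x_j-jL/N-\bar x)^2$, where $\bar x$ is the mean of the numbers $x_j-jL/N$. Then $v_j\cdot\nabla G=g(r_j)$, with $g(r)=2-2Nr/L$. Up to a constant, $-e^{-G}He^G$ equals $\Delta+B$. Here $\Delta$ is the free Laplacian on symmetric periodic functions and $B=2\nabla G\cdot\nabla+|\nabla G|^2$.

Fix $a>1$ and set $\bar s(r)=2a/(r+a)$ and $q=\bar s-g$. Since $\bar s''+\bar s\bar s'=4a(1-a)/(r+a)^3$, there is $\theta>0$ with $\bar s''+\bar s\bar s'\le-\theta$ on $[0,L]$. We show that, for small $\tau$, the operator $e^{\tau B}e^{\tau\Delta}$ preserves the conditions

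$$\varphi>0,\qquad v_j\cdot\nabla\varphi\le q(r_j)\varphi\quad\text{for all }j.\tag{9}$$

The function $q$ is convex and $q(0)=0$, so it is superadditive. Summing (9) over the intermediate spacings therefore gives $(\partial_2-\partial_1)\varphi\le q(r)\varphi$ for $r=x_2-x_1\in[0,L]$, wherever the other particles are. Put

$$q_t=q+t(2q''+2qq'+\theta).$$

For small $t$ we have $\partial_tq_t\ge2q_t''+2q_tq_t'$, and $q_t\ge0$ at $r=0$ and $r=L$. Along the heat flow, $y=(\partial_2-\partial_1)\varphi-q_t\varphi$ thus satisfies $(\partial_t-\Delta)y\le2q_t'y$. By symmetry, $y\le0$ at $r=0$ and $r=L$. The maximum principle gives (9) with $q_\tau$ in place of $q$.

The operator $e^{\tau B}$ composes $\varphi$ with the flow of $2\nabla G$ and multiplies it by $\exp\int_0^\tau|\nabla G|^2dt$. This flow maps $\mathcal D$ into itself, since each spacing obeys $\dot r=2g(r)$. As $g'$ is constant, the bound $q_\tau$ becomes

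$$e^{2g'\tau}q_\tau(r(\tau))+2g'\!\int_0^\tau\! e^{2g't}g(r(t))\,dt=q+\tau(2\bar s''+2\bar s\bar s'+\theta)+O(\tau^2),$$

which is at most $q$ for small $\tau$.

The operator $B$ is of first order with bounded coefficients, so Trotter's formula applies in the uniform norm. Hence $e^{t(\Delta+B)}$ preserves (9) in the sense of distributions. The function $e^{-G}$ satisfies (9), and its normalized evolution tends to $e^{-G}\Psi$. Thus $s_j\le\bar s(r_j)$, and letting $a\to1$ proves (8).

On the wall $r_j=0$, the function $s_j$ is constant and saturates (8). Its gradient $-Wv_j$ is therefore normal to the wall, and

$$Wv_j=w_jv_j\quad\text{with}\quad w_j\ge2\qquad(r_j=0).\tag{10}$$

We next consider the diffusion with exact importance sampling,

$$dX=2\nabla u(X)\,dt+\sqrt2\,d\mathcal B+\sum_jv_j\,dl_j.\tag{11}$$

Here $\mathcal B$ is a Brownian motion and the local time $l_j$ grows only when $r_j=0$. The equation has a unique strong solution in $\mathcal D$ [12]. Its semigroup $P_t=e^{t\mathcal L}$, with Neumann conditions, is reversible with respect to $\Psi^2$. We use it as Helffer and Sjöstrand, and Funaki and Spohn, used Langevin dynamics for convex classical models [13]. Here convexity must first be proved, because ground states with Robin conditions on convex domains need not be log-concave [14].

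Let $X$ and $Y$ solve (11) with the same noise. Put $D=X-Y$ and $\Theta=\nabla u(X)-\nabla u(Y)$. By Itô's formula, (7) and (10), up to a martingale,

$$d(D\cdot\Theta)=2|\Theta|^2dt+\sum_j\big[2-s_j(Y)+w_j(X)r_j(Y)\big]dl_j^X+\sum_j\big[2-s_j(X)+w_j(Y)r_j(X)\big]dl_j^Y .$$

The brackets are nonnegative by (8) and (10). The vector $\Theta$ is bounded, and so is $D$, because $\sum_jD_j$ is conserved. Hence $\int_0^\infty\mathbb E|\Theta|^2dt<\infty$, and the increasing function $\mathbb E(D\cdot\Theta)$ tends to zero. It follows that $D\cdot\Theta\le0$ for any pair of starting points, that is,

$$W\ge0\quad\text{on }\mathcal D.\tag{12}$$

In particular, $|D|$ never increases. For $N\le2$, Eq. (12) is evident from the explicit wave function.

Now let $\eta_t$ be the derivative of $X_t$ with respect to an interior starting point, in a direction $\xi$. Without drift, $X$ is a free Brownian motion with relabeled particles. By Girsanov's theorem, $X_t$ therefore has a density, and the path almost surely never meets two walls at once. In this situation Andres [15] proved that $\eta$ exists, obeys $\dot\eta=-2W\eta$ in the interior, and is projected orthogonally onto each wall that is hit. Equivalently,

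$$\eta_t=J_{t,s}\eta_s-2\int_s^tJ_{t,s'}W\eta_{s'}\,ds',\tag{13}$$

where $J_{t,s}$ is the ordered product of the projections during $(s,t]$. The product is finite once consecutive repetitions are omitted. The projection onto wall $j$ replaces the components $j$ and $j+1$ by their average.

Set $\beta(t)=\mathbb E\,\eta_t\cdot W\eta_t$, and denote the jumps of $\eta$ by $[\eta]$. In Itô's formula for $\eta\cdot W\eta$, the interior drift is $-2|W\eta|^2$ by (7). The coefficient of $dl_j$ is $-(\eta\cdot\nabla)^2s_j$, with $\eta$ held fixed, and it vanishes because $\eta$ is tangent to the wall. By (10), each jump contributes $-w_j|[\eta]|^2$. Thus

$$\beta(t)-\beta(t+\tau)\ge2\,\mathbb E\Big(\int_t^{t+\tau}|W\eta|^2ds+\sum_{(t,t+\tau]}|[\eta]|^2\Big).\tag{14}$$

Moreover, $d|\eta|^2\le-4\,\eta\cdot W\eta\,dt$. Since $\beta$ decreases and (12) holds,

$$0\le\beta(t)\le\frac{|\xi|^2}{4t}.\tag{15}$$

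To turn (14) into a bound on the spacings we need a deterministic inequality. *Let $J$ be any finite product of nearest-neighbor averages on a cycle, in any order, and let $\Lambda=|\xi|^2-|J\xi|^2$. Then*

$$\sum_{j\ \mathrm{used}}(v_j\cdot\xi)^2\le18\Lambda,\tag{16}$$

*where the sum runs over the bonds $(j,j+1)$ that occur in $J$.*

For the proof, fix a level $\sigma$ and call $(\sigma-y)_+$ the deficit of a site with value $y$. Averaging two values $y,y'$ on opposite sides of $\sigma$ destroys an amount $\min(|y-\sigma|,|y'-\sigma|)$ of deficit. Otherwise deficit is only redistributed. The destroyed amount integrates over $\sigma$ to $(y-y')^2/4$, which is half the loss of squared norm. The total destruction therefore integrates to $\Lambda/2$.

Label the deficit by its initial site. Let $\xi_j^*$ be the value at site $j$ just before bond $j$ is first used, and suppose $\xi_j<\sigma<\xi_j^*$. Until site $j$ reaches $\sigma$, the surviving deficit with label $j$ stays within the run of consecutive sites below $\sigma$ that ends at $j$. Indeed, it cannot cross bond $j$, and an average at the other end of the run either extends the run or destroys the deficit of the end site. Site $j$ can reach $\sigma$ only when the run consists of $j$ alone. At that step all remaining deficit with label $j$ is destroyed.

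Summing over $j$ and integrating over $\sigma$ gives $\sum_j(\xi_j^*-\xi_j)_+^2\le\Lambda$. Applying this also to $-\xi$ gives $\sum_j(\xi_j^*-\xi_j)^2\le2\Lambda$. The same bound holds for the right endpoints of the bonds. Finally, the squared differences across the bonds at their first use sum to at most $2\Lambda$. The triangle inequality yields (16).

We apply (16) to $\eta_t$ and $J_{t+\tau,t}$, with $\tau=R^2$. For any vector $y$, the squared jumps of $s'\mapsto J_{s',s}y$ sum to the loss of squared norm, which is at most $|y|^2$. Equation (13) and Minkowski's inequality then give

$$\sqrt\Lambda\le\Big(\sum|[\eta]|^2\Big)^{1/2}+2\int_t^{t+\tau}|W\eta|\,ds .$$

By (14), $\mathbb E\Lambda\le\frac52R^2[\beta(t)-\beta(t+R^2)]$.

Every short bond has a definite chance of being used. Collisions at the neighboring walls only reduce $r_j$. By (8), until wall $j$ is hit, $r_j+1$ therefore lies below the solution of $dy=4\,dt/y+2\,d\mathcal B_1$, where $\mathcal B_1=v_j\cdot\mathcal B/\sqrt2$. This is a three-dimensional Bessel process run at speed 4. If $r_j\le R$, the wall is hit within time $R^2$ with probability at least

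$$\frac1{r_j+1}\,\mathrm{erfc}\frac{r_j}{\sqrt8R}\ge\frac1{4R}.$$

Define $\zeta(t)=\mathbb E\sum_{j:\,r_j\le R}(v_j\cdot\eta_t)^2$. The Markov property and (16) give $\zeta(t)\le180R^3[\beta(t)-\beta(t+R^2)]$. By (15), $\int_T^\infty\zeta\,dt\le45R^5|\xi|^2/T$, and therefore

$$\int_T^{2T}\sqrt{\zeta(t)}\,dt\le7R^{5/2}|\xi|\qquad\text{for every }T>0.\tag{17}$$

We can now prove (6). By (5), $|\xi\cdot\nabla P_tF|\le A\sqrt{N\zeta(t)}$. For $T\ge1$ define

$$U=\int_0^{2T}\min(1,2-t/T)\,P_tF\,dt,\qquad F_T=\frac1T\int_T^{2T}P_tF\,dt,$$

so that $F-F_T=-\mathcal LU$. Use (17) on dyadic intervals, and $\zeta\le4|\xi|^2$ for $t\le1$. This gives the pointwise bounds

$$|\nabla U|\le A\sqrt NR^{5/2}(16+7\log_2T),\qquad|\nabla F_T|\le7A\sqrt NR^{5/2}/T.$$

Modulo translations, $\mathcal D$ has diameter at most $L\sqrt N$. Hence $F_T$ differs everywhere from its ground-state mean $\langle F\rangle_\Psi$ by at most $7ANLR^{5/2}/T$. The excess energy of a normalized state $\varphi\Psi$ is $\int|\nabla\varphi|^2\Psi^2$, so

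$$|\langle F-F_T\rangle|=\Big|\int\nabla|\varphi|^2\cdot\nabla U\,\Psi^2\Big|\le2\sqrt{N\delta}\,\sup|\nabla U|.$$

The choice $T=1+L/\sqrt\delta$ proves (6).

To remove the dependence on $L$ we use localization in Fock space [16]. For $4\le\ell\le L$, let $\chi$ vanish outside $[0,\ell]$, equal 1 on $[1,\ell-1]$, and be linear in between. Put $\ell_1=\int\chi^2=\ell-4/3$ and $\ell_2=\ell^2/\ell_1\le\ell+2$.

Given a state $\omega$, let $\omega_b$ be the state on the ring of length $\ell$ whose normal-ordered correlations are those of $\chi(x)\psi(x+b)$. Its positions are obtained by keeping each particle independently with probability $\chi^2(x_i-b)$. We call its particle number $M$. Since $\int\chi\chi'=0$, $\int\chi'^2=2$ and $\chi^4\le\chi^2$,

$$\int\langle M\rangle_b\,db=\ell_1\langle N\rangle,\qquad\int\langle H\rangle_b\,db\le\ell_1\langle H\rangle+2\langle N\rangle.\tag{18}$$

Apply this to the $M$-particle ground state with $L=\ell$, and place many independent copies of the localized state side by side. The variational principle gives $E_0(M,\ell)\ge\ell_2e(M/\ell_2)-2M/\ell_1$. The properties of $e$ imply $e(\sigma)-\mu\sigma+p\ge(\sigma-n)^2/C$ for all $\sigma\ge0$. Therefore

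$$H-\mu M+p\ell_2+\frac{2M}{\ell_1}\ \ge\ H-E_0(M,\ell)+\frac{(M-n\ell_2)^2}{C\ell_2}.\tag{19}$$

We need three consequences of (18) and (19). First, with $\ell=L$, condition (3) implies $\langle H+N\rangle\le CL$. Second, under (3) and for $\ell\le1/\varepsilon$, the averaged state $\bar\omega_\ell=L^{-1}\int\omega_b\,db$ satisfies

$$\big\langle H-E_0(M,\ell)+(M-n\ell)^2/\ell\big\rangle_{\bar\omega_\ell}\le C.\tag{20}$$

Third, let $m_b$ count the particles in $I_b=[b,b+2Z]$, where $1\le Z\le L/4$. Taking $\ell=2Z+2$ gives, for any state,

$$\int\langle m_b^2\rangle\,db\le CZ^2\langle H+N+L\rangle.\tag{21}$$

In particular, the mean number of pairs closer than $Z$ is at most $CZ\langle H+N+L\rangle$.

Consider a function $f$ of the particles in a window $[0,R]$, with $1\le R<L$. We require that it vanish on the empty configuration and be Lipschitz, also when particles enter or leave the window. Set

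$$\|f\|=\sup|f|+\sup\sum_i|\partial_if|,\qquad F=\int_0^Lf(x-b)\,db,\qquad[f]_\omega=\langle F\rangle/L.$$

Then (5) holds with $A=R\|f\|$. To check this, subtract from each $\eta_i$ in $\sum_i\eta_i\partial_if$ the component of the first particle in the window. The differences involve only bonds inside the window. For the subtracted term use $\sum_i\partial_if=-\partial_bf$. Its integral over $b$ is $\sum_jf(x-x_j)\,v_j\cdot\eta$, and $f(x-x_j)=0$ if $r_j>R$.

Assume (3), and take $\ell$ large with $2R\le\ell\le1/\varepsilon$. Replacing $\omega$ by $\bar\omega_\ell$ changes $[f]$ by $O(\|f\|R/\ell)$. By (20), the sectors with $|M-n\ell|>n\ell/2$ have weight $O(1/\ell)$, and the other sectors have mean excess energy $O(1/\ell)$ per particle. By (6), we may replace the latter by their ground states, with an error $O(\|f\|R^{7/2}\ell^{-1/2}\ln\ell)$.

To compare two such sectors, trace $k$ particles out of the ground state with $M+k$ particles. This changes $[f]$ by at most $2\|f\|Rk/\ell$. The resulting state has energy at most

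$$E_0(M+k,\ell)\le E_0(M,\ell)+4k(M+k)/\ell .$$

The last inequality follows by adding $k$ particles in the constant orbital, since $E_0$ is also the minimum without symmetry constraints. By (6), the two ground-state values of $[f]$ differ by $O(\|f\|R^{7/2}\sqrt{k/\ell}\,\ln\ell)$.

Equation (20) gives $\langle|M-n\ell|\rangle\le C\sqrt\ell$. Hence $[f]_\omega$ lies within $C\|f\|R^{7/2}\ell^{-1/4}\ln\ell$ of its value in the ground state with $M=\lfloor n\ell\rfloor$. Ground states of large rings with $N/L\to n$ satisfy (3) with $\varepsilon\to0$. Taking them as $\omega$ shows that these values converge to a limit $[f]_\infty$ at the same rate. With $\ell=1/\varepsilon$ we conclude that

$$|[f]_\omega-[f]_\infty|\le C\|f\|R^{7/2}\varepsilon^{1/5}.\tag{22}$$

If $\varepsilon$ is not small or $2R>1/\varepsilon$, this bound is trivial.

We now treat $\Gamma_z$, which is not diagonal in the positions. Put $Z=1+z$ and $\lambda=\varepsilon^{-1/30}$. We may assume that $\lambda$ is large and $4Z\le\lambda$. Otherwise (4) follows from $|\langle\Gamma_z\rangle|\le\langle N\rangle$ and (21). The localized state obeys

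$$\langle\Gamma_z\rangle_{\bar\omega_\lambda}/\lambda=\langle\Gamma_z\rangle_\omega/L+O(Z/\lambda),\tag{23}$$

because the contributions within distance $Z$ of the ends of $[0,\lambda]$ are bounded by the density, by the Schwarz inequality.

On the small ring write $\Gamma_z=Z^{-1}\int_0^\lambda O_b\,db$, with $O_b=\int_b^{b+Z}\psi^\dagger(x)\psi(x+z)\,dx$. Fix $M$ and the configuration $y$ outside $I_b$. The $m$ ordered particles inside range over a simplex of diameter $2Z\sqrt m$, and $O_b$ acts on them with norm at most $m$. Let $\Psi_y$ be the restriction to this simplex of the ground state of the small ring, and define

$$\gamma_b(y)=\langle\Psi_y,O_b\Psi_y\rangle/\|\Psi_y\|^2.$$

By (12), $\Psi_y^2$ is log-concave. For a log-concave probability measure on a convex set of diameter $d$, the Payne-Weinberger inequality [17] states that $\mathrm{Var}\,\varphi\le(d/\pi)^2\langle|\nabla\varphi|^2\rangle$. For any wave function $\Phi=\varphi\Psi$, the part of $\Phi_y$ orthogonal to $\Psi_y$ thus satisfies

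$$\|\Phi_y^\perp\|^2\le mZ^2\mathcal E_y,\qquad\mathcal E_y=\int\sum_{x_i\in I_b}|\partial_i\varphi|^2\Psi_y^2 .$$

Consequently

$$|\langle\Phi_y,(O_b-\gamma_b)\Phi_y\rangle|\le4m\|\Phi_y\|\,\|\Phi_y^\perp\|\le4\big(m^2\|\Phi_y\|^2\big)^{2/3}\big(Z^2\mathcal E_y\big)^{1/3}.$$

We integrate over $y$, average over $b$ and over the pure components of $\bar\omega_\lambda$, and apply Hölder's inequality. The first bracket averages to at most $CZ^2$ by (21). The second averages to at most $CZ^3/\lambda$ by (20). Together with (23), this gives

$$\frac{\langle\Gamma_z\rangle_\omega}L=\langle Q\rangle_{\bar\omega_\lambda}+O(Z^{4/3}\lambda^{-1/3}),\qquad Q=\frac1{Z\lambda}\int_0^\lambda\gamma_b\,db.\tag{24}$$

The quantity $Q$ is a function of the positions only, and $|Q|\le2M/\lambda$. From $s_j\le2$ and $\sum_i\partial_iu=0$ we have $|\partial_iu|\le2M$. Hence $|\partial_i\gamma_b|\le8Mm$ for a particle outside $I_b$. When a particle crosses an end of $I_b$, the value of $\gamma_b$ jumps by at most $2M$. After integration over $b$, it follows that $Q$ is Lipschitz with $|\partial_iQ|\le20M^2/\lambda$.

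For a configuration of the original system, let $\bar Q$ be the mean of $Q$ when particles are kept with probabilities $\chi^2(x_i)$. Let $d$ be the distance from $\lambda/2$ to the $M_*$-th nearest particle, where $M_*=\lceil2n(\lambda+4)\rceil$. Define

$$f=\min\{1,(d-\lambda/2)_+\}\,\bar Q .$$

This function depends only on the window $[-1,\lambda+1]$, and it vanishes if $[0,\lambda]$ holds $M_*$ or more particles. Thus $R=\lambda+2$ and $\|f\|\le C\lambda^2$.

The cutoff differs from 1 only if the window holds at least $M_*$ particles. With $\ell=\lambda+4$, Eq. (20) and $E_0(M,\ell)\le2M^2/\ell$ give

$$\big\langle(H+M+\ell)\,\mathbf 1_{M\ge M_*}\big\rangle_{\bar\omega_\ell}\le C.\tag{25}$$

Hence $[f]_\omega=\langle Q\rangle_{\bar\omega_\lambda}+O(1/\lambda)$. The error in (22) is $O(\lambda^{11/2}\varepsilon^{1/5})=O(\lambda^{-1/2})$. We obtain

$$\langle\Gamma_z\rangle_\omega/L=[f]_\infty+O(Z^{4/3}\lambda^{-1/3}).\tag{26}$$

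For $\Pi_h$ we use the same cutoff with $\bar Q=\lambda^{-1}\sum_{i\ne j}\chi^2(x_i)\chi^2(x_j)h(x_i-x_j)$. By (21), the factors $\chi^2$ cause an error $O(Z^2/\lambda)$. By (21) and (25), the cutoff causes an error $O(Z/\lambda)$. Again $\|f\|\le C\lambda^2$, so the analog of (26) holds.

At fixed $\lambda$, these estimates apply also to the ground states of all sufficiently large rings. Letting $\lambda\to\infty$ shows that the thermodynamic limits exist. Comparing them with $\omega$ through (26) proves (4).

Finally, we apply (4) to a harmonically trapped gas, for which no Bethe ansatz solution is available. Add to $H$ on the line the potential $V=\Omega^2\sum_ix_i^2/N^2$. With $\Omega$ fixed, the central gas parameter stays finite as $N\to\infty$. The LDA profile is defined by $e'(n(y))=(\mu_0-\Omega^2y^2)_+$ and $\int n(y)\,dy=1$. Trial states in Dirichlet boxes show that the ground state satisfies [7]

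$$\langle H+V\rangle\le N\int\big[e(n(y))+\Omega^2y^2n(y)\big]dy+o(N).\tag{27}$$

*For every sequence of $N$-particle states obeying (27), and every $z$,*

$$\lim_{N\to\infty}\frac{\langle\Gamma_z\rangle}N=\int n(y)\,g_1(z;n(y))\,dy.\tag{28}$$

*Hence the normalized momentum distribution converges weakly to the LDA average of the homogeneous momentum distributions.*

To prove this, localize with a fixed large $\ell$. Equation (18) holds unchanged on the line. Let $\Xi(b)$ be the mean in $\omega_b$ of the left side of (19), with chemical potential $\mu_b=\mu_0-\Omega^2b^2/N^2$ and the corresponding pressure $p_b$. We set $p_b=0$ where $\mu_b\le0$. The lower bound on $E_0$ gives $\Xi(b)\ge0$ for every $b$.

At fixed $\ell$ we have $\int\mu_b\langle M\rangle_b\,db=\ell_1\langle\mu_0N-V\rangle+O(1)$. Equation (27) says that $\langle H+V-\mu_0N\rangle\le-\int p_b\,db+o(N)$. Therefore, for large $N$,

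$$\int\Xi(b)\,db\le(\ell_2-\ell_1)\int p_b\,db+4N+o(N)\le C_\Omega N,$$

with $C_\Omega$ independent of $\ell$.

Fix $\sigma>0$ and consider the points $b$ with $n(b/N)\ge\sigma$. Apart from a set of measure at most $C_\Omega N/\sqrt\ell$, they have $\Xi(b)\le\sqrt\ell$. At these points $\omega_b$ satisfies (3) with $\varepsilon=\ell^{-1/2}$, so (4) determines $\langle\Gamma_z\rangle_b/\ell$. The case $z=0$ determines $\langle M\rangle_b/\ell$.

Now let $N\to\infty$, then $\ell\to\infty$, then $\sigma\to0$. By (18) and $\int n=1$, all other points carry a vanishing fraction of $\int\langle M\rangle_b\,db$. Since $|\langle\Gamma_z\rangle_b|\le\langle M\rangle_b$, they can be neglected. As in (23), $\int\langle\Gamma_z\rangle_b\,db=\ell\langle\Gamma_z\rangle+O(ZN)$, and (28) follows. The kinetic energy per particle is bounded, so the momentum distributions are tight and converge weakly.

In conclusion, a small excess energy per particle guarantees accurate one- and two-body correlations in a Lieb-Liniger gas of any size. This justifies variational calculations such as those of Ref. [4] and proves the assumption of Ref. [8] for the momentum distribution. The exponent and constant in (4) have not been optimized, and they do not yet give useful error bars for a few hundred particles. Equation (28) holds at fixed $z$, and correlations over distances comparable to the size of the cloud lie outside its scope.

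---

[1] B. Paredes et al., Nature **429**, 277 (2004); T. Kinoshita, T. Wenger and D. S. Weiss, Science **305**, 1125 (2004).

[2] E. H. Lieb and W. Liniger, Phys. Rev. **130**, 1605 (1963); E. H. Lieb, ibid. **130**, 1616 (1963).

[3] V. E. Korepin, N. M. Bogoliubov and A. G. Izergin, *Quantum Inverse Scattering Method and Correlation Functions* (Cambridge, 1993), Ch. I.

[4] G. E. Astrakharchik and S. Giorgini, Phys. Rev. A **68**, 031602 (2003), cond-mat/0212512.

[5] F. D. M. Haldane, Phys. Rev. Lett. **47**, 1840 (1981).

[6] J.-S. Caux, P. Calabrese and N. A. Slavnov, J. Stat. Mech. P01008 (2007); N. Kitanine et al., ibid. P04003 (2009); K. K. Kozlowski, Ann. Henri Poincaré **16**, 437 (2015).

[7] E. H. Lieb, R. Seiringer and J. Yngvason, Commun. Math. Phys. **244**, 347 (2004).

[8] M. Olshanii and V. Dunjko, Phys. Rev. Lett. **91**, 090401 (2003).

[9] W. Xu and M. Rigol, Phys. Rev. A **92**, 063623 (2015); Y. Brun and J. Dubail, SciPost Phys. **4**, 037 (2018).

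[10] J. Wang et al., Phys. Rev. X **14**, 031006 (2024).

[11] B. Andrews and J. Clutterbuck, J. Amer. Math. Soc. **24**, 899 (2011).

[12] H. Tanaka, Hiroshima Math. J. **9**, 163 (1979).

[13] B. Helffer and J. Sjöstrand, J. Stat. Phys. **74**, 349 (1994); T. Funaki and H. Spohn, Commun. Math. Phys. **185**, 1 (1997).

[14] B. Andrews, J. Clutterbuck and D. Hauer, arXiv:1711.02779. For smooth uniformly convex domains and large Robin parameter, log-concavity was proved by G. Crasta and I. Fragalà, arXiv:2006.07192.

[15] S. Andres, Ann. Inst. H. Poincaré Probab. Statist. **45**, 104 (2009).

[16] M. Lewin, J. Funct. Anal. **260**, 3535 (2011).

[17] L. E. Payne and H. F. Weinberger, Arch. Rational Mech. Anal. **5**, 286 (1960). For log-concave weights see V. Ferone, C. Nitsch and C. Trombetti, Rend. Lincei Mat. Appl. **23**, 467 (2012).
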